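\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The exact range of dynamical intricacy and average sample complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petersen and Wilson proved that the suprema of intricacy and average sample complexity over all partitions, or all open covers, equal the entropy. For a partition, both quantities are determined by the entropy rate of a random sample of density $p$, viewed as a function of $p$. We characterize the functions that arise in this way from the $k$-set generators of an arbitrary ergodic system. As consequences we find, for all weights, the exact set of values of both quantities on such generators and their suprema over partitions or open covers with $k$ elements. We also show that the Rokhlin average sample complexity is half the entropy.
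\end{abstract}

\maketitle

\section{Introduction}

The neural complexity of G. Tononi, O. Sporns, and G. Edelman \cite{TSE} is an average, over all ways of cutting a system in two, of the information shared by the two pieces. J. Buzzi and L. Zambotti \cite{BZ1} showed that the exchangeable and weakly additive averages of this kind are those with weights
\[
c_S^n=\int_0^1p^{|S|}(1-p)^{n-|S|}\,d\lambda(p),\qquad S\subset n^*=\{0,\dots,n-1\},
\]
where $\lambda$ is a probability measure symmetric about $1/2$. The point mass at $1/2$ gives the uniform weights, and Lebesgue measure gives neural complexity. K. Petersen and B. Wilson \cite{PW} brought these averages into dynamics. For a finite partition $\alpha$ of a measure-preserving system, with $\alpha_S=\bigvee_{i\in S}T^{-i}\alpha$, their \emph{average sample complexity} and \emph{intricacy} are
\[
\Asc_\mu(X,\alpha,T)=\lim_{n\to\infty}\frac1n\sum_{S\subset n^*}c_S^nH_\mu(\alpha_S),\qquad
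\Int_\mu(X,\alpha,T)=2\Asc_\mu(X,\alpha,T)-h_\mu(X,\alpha,T).
\]
For an open cover $\mathscr U$ one uses $\log N(\mathscr U_S)$, where $N$ is the least size of a subcover, and $\htop(X,\mathscr U,T)$.

The main result of \cite{PW} is that the suprema of these quantities, over all partitions or all covers, are the usual entropies. The theory has since been carried over to amenable groups by Li and Tu \cite{LT}, to random transformations by Yang, Chen, and Zhou \cite{YCZ}, and to conditional and local versions by Huang and Xiao \cite{HX}. The equality of the suprema leaves several things undecided: how many cells are needed to approach the entropy, whether it is reached, which other values occur, and how the values for different weights are related.

For partitions, all of these are questions about the \emph{sample profile}
\[
\Phi_\alpha(p)=\lim_{n\to\infty}\frac1n\sum_{S\subset n^*}p^{|S|}(1-p)^{n-|S|}H_\mu(\alpha_S),\qquad 0\le p\le1,
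\]
because $\Asc_\mu(X,\alpha,T)=\int\Phi_\alpha\,d\lambda$ and $h_\mu(X,\alpha,T)=\Phi_\alpha(1)$. A profile is nondecreasing and concave. We find one more restriction (Proposition \ref{prop:nec}): if it bends at or beyond a point $q<1$, then $-\Phi_\alpha''$ is bounded below on all of $(0,q)$ by a positive multiple of a power of $p$. Our main result, Theorem \ref{thm:main}, says that there are no others. In \emph{every} ergodic system of entropy $h$, every nonlinear function $f$ with these properties and with $f(0)=0$, $f(1)=h$, $f'(0)\le\log k$ is exactly the profile of a generator with $k$ cells. The linear profile occurs only in products of a Bernoulli shift and a system of zero entropy.

It follows (Theorem \ref{thm:range}) that for $0<h<\log k$ the values of $\Asc_\mu$ on $k$-set generators fill the interval with endpoints
\[
\frac h2\qquad\text{and}\qquad A_k(h)=\int_0^1\min\{h,p\log k\}\,d\lambda(p),
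\]
and we decide when each endpoint belongs to it. In particular the infimum over generators is $h/2$. This answers the measure-theoretic form of a question in \cite{PW}, where the values $0$ and $h$ were suggested. Theorem \ref{thm:sup} gives the suprema of $\Asc$ and $\Int$ over all partitions, or open covers, with at most $k$ elements. The formulas of \cite{PW} are the limits as $k\to\infty$.

Two earlier works are especially close. Buzzi and Zambotti \cite{BZ2} introduced entropy profiles for finite families of random variables. They showed by a random construction that the largest conceivable profile, which in our normalization is $\min\{h,p\log k\}$, can be approached as the size of the family grows. They obtained $2A_k(h)-h$ as the asymptotically maximal intricacy in that setting, and they asked for a description of all profiles of families of a given size. Theorem \ref{thm:main} solves the analogous problem for stationary processes, within each isomorphism class. Kieffer's theorem on zero-error stationary coding \cite{Kieffer}, applied to an erasure channel, gives a $k$-set generator with $\Phi_\alpha(p)=h$ for any given $p>h/\log k$. It does not prescribe the rest of the profile.

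Our proof borrows several ideas. We use random binning \cite{SW}, layers of information that become readable at different sampling densities \cite{PET}, limited independence on small supports \cite{KM}, and the smoothing obtained by disclosing a random small fraction of the coordinates \cite{Montanari}. The passage to an arbitrary system rests on theorems of Austin and Thouvenot.

\subsection{Terminology and quoted results}
Measure-preserving systems are invertible and act on Lebesgue spaces. As in \cite[Appendix B]{PW} we assume that $\lambda\{0,1\}=0$. Unless stated otherwise, a \emph{process} is a stationary sequence $Y=(Y_i)_{i\in\ZZ}$ with finitely many values. Its entropy rate is $h(Y)$, and $Y_S=(Y_i)_{i\in S}$. A partition with at most $k$ cells is identified with its process on $\mathcal A=\{1,\dots,k\}$. We write $Z\preceq Z'$ if $Z_0$ is a function of $Z'_0$, and $H_2$ for the binary entropy function. The symbol $\EE_p$ denotes the average over a random set $S\subset\ZZ$ containing each integer independently with probability $p$. Derivatives of concave functions are right derivatives, except at $1$.

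Besides the classical theorems of entropy theory, for which see \cite{Glasner}, we use two results.
\begin{itemize}
\item \emph{Austin's theorem} \cite{Austin}. For every $\eta>0$, every ergodic system is isomorphic to the product of a system of entropy less than $\eta$ and a Bernoulli shift.
\item \emph{Thouvenot's theorem} \cite{Thouvenot}. Let $\Omega$ be ergodic with finite entropy and let $B$ be a Bernoulli shift. Every factor of $\Omega\times B$ that contains $\Omega$ and has finite entropy is isomorphic to $\Omega\times B'$ for some Bernoulli shift $B'$. Here $B$ may have infinite entropy, since the relatively Bernoulli partitions form a closed set \cite[Proposition 7]{Thouvenot}.
\end{itemize}

\section{Sample profiles and their curvature}

For jointly stationary processes $Y$ and $Z$, let
\[
F_n(p)=\frac1n\EE_pH(Y_{S\cap n^*},Z_{n^*}),\qquad \Phi_{Y,Z}(p)=\lim_{n\to\infty}F_n(p).
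\]
If $\xi$ is the indicator process of $S$, the limit is $h(\xi,\xi Y,Z)-h(\xi)$. For constant $Z$ it is the sample profile $\Phi_Y$. Differentiating the product measure gives the formulas
\begin{equation}\label{eq:der}
\begin{aligned}
F_n'(p)&=\frac1n\sum_{i\in n^*}\EE_pH(Y_i\mid Y_{S\cap n^*\setminus\{i\}},Z_{n^*}),\\
-F_n''(p)&=\frac1n\sum_{i\ne j\in n^*}\EE_pI(Y_i;Y_j\mid Y_{S\cap n^*\setminus\{i,j\}},Z_{n^*}),
\end{aligned}
\end{equation}
the first of which is familiar from coding for erasure channels \cite{AKB}. Thus $\Phi_{Y,Z}$ is concave, with slopes in $[0,H(Y_0)]$. Writing differences of entropies as conditional entropies, we also get
\begin{gather}
\Phi_{Y,Z'}-\Phi_{Y,Z}\ \text{ is nonnegative and nonincreasing if }Z\preceq Z',\label{eq:mono}\\
|\Phi_Y-\Phi_{Y'}|\le H(Y_0\mid Y_0')+H(Y_0'\mid Y_0).\label{eq:cont}
\end{gather}

\begin{definition}\label{def:adm}
A continuous, nondecreasing, concave function $f$ on $[0,1]$ is \emph{admissible} if $f(0)=0$, $f'(0)<\infty$, and the measure $\nu=-f''$ on $(0,1)$ has the following property. Whenever $0<q<1$ and $\nu[q,1)>0$, there are $c>0$ and $m\ge1$ such that
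\[
\nu\ge c\,p^m\,dp\quad\text{on }(0,q).
\]
\end{definition}

For example, $\min\{p,1/2\}$ is not admissible, and neither is a function with $f''=-e^{-1/p}$. On the other hand, $\nu$ may have atoms and a singular continuous part.

\begin{proposition}\label{prop:nec}
The sample profile of every process is admissible.
\end{proposition}

\begin{proof}
Put $D(p)=\EE_pH(Y_0\mid Y_{S\setminus\{0\}})$, a nonincreasing function, and $I_j(p)=\EE_pI(Y_0;Y_j\mid Y_{S\setminus\{0,j\}})$. By \eqref{eq:der} and martingale convergence, $F_n'\to D$ and $\liminf(-F_n'')\ge\sum_{j\ne0}I_j$ pointwise. Hence $\Phi_Y(p)=\int_0^pD$. Since $-F_n''\to\nu$ as distributions, Fatou's lemma gives $\nu\ge\sum_{j\neq0}I_j(p)\,dp$.

Suppose that $\nu[q,1)=2\gamma>0$. Then $D(p)\ge D(1)+2\gamma$ for $p<q$. Choose a finite $B\subset\ZZ\setminus\{0\}$ with $H(Y_0\mid Y_B)<D(1)+\gamma$. Let $S'=S\setminus(B\cup\{0\})$ and $B_j=\{i\in B:i<j\}$. For $p<q$,
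\[
\gamma\le\EE_pI(Y_0;Y_B\mid Y_{S'})=\sum_{j\in B}\EE_pI(Y_0;Y_j\mid Y_{S'\cup B_j}).
\]
The $j$th term is the average defining $I_j(p)$, conditioned on the event $S\cap B\setminus\{j\}=B_j$. This event has probability at least $(p(1-q))^{|B|}$. Therefore $\sum_jI_j(p)\ge\gamma(1-q)^{|B|}p^{|B|}$ on $(0,q)$.
\end{proof}

\section{The profiles of generators are the admissible functions}

\begin{theorem}\label{thm:main}
Let $(X,\mathscr B,\mu,T)$ be ergodic with entropy $h$, where $0<h<\log k$. A function $f$ is the sample profile of a generating partition with at most $k$ cells if and only if
\begin{enumerate}[\normalfont(i)]
\item $f$ is admissible, $f(1)=h$, and $f'(0)\le\log k$; and
\item either $f$ is not linear, or the system is the product of a Bernoulli shift and a system of zero entropy.
\end{enumerate}
\end{theorem}

The excluded values of $h$ are trivial. If $h=0$, every profile vanishes. If $h\ge\log k$, a $k$-set generator must be independent and uniform. Note also that the theorem, applied to Bernoulli shifts, gives the converse of Proposition \ref{prop:nec}.

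We will obtain the generator as a limit of processes $Y$, each accompanied by an increasing chain of processes $Z^t$. A sample of $Y$ of density slightly above $t$ should essentially reveal $Z^t$. We arrange this by overwriting part of $Y$ with random check symbols. The resulting profiles are right only up to a uniformly small error. Smoothing turns that error into a small error in the second derivative, which the lower bound on $\nu$ can absorb, and then we repeat the step on a finer grid of values of $t$. Near $p=0$ the error has to be smaller than a power of $p$, so the check symbols must be exactly independent in small groups.

\subsection{Chains and mixtures}
Fix a positive probability vector $\pi$ on $\mathcal A$, of entropy $H_\pi$, and an ergodic process $\omega$, of entropy $\eta$. We work in the product of $\omega$ with countably many independent i.i.d.\ sequences of uniform variables. This system is ergodic. Until the final limit, each process will be a stationary function of $\omega$ and finitely many of these sequences. A process is \emph{fresh} if it is made from sequences not used before. When $Y_0$ has law $\pi$, put
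\[
\Delta_Y(p)=pH_\pi-\Phi_Y(p)\ge0.
\]

\begin{definition}
A process $Z$ is \emph{complete} for $Y$ if $\omega\preceq Z$ and some set of symbols of $Z$, called \emph{free}, has the following two properties. When $Z_i$ is not free, $Y_i$ is a function of $Z_i$. Given all of $Z$, the $Y_i$ at the free times are independent with law $\pi$.

A \emph{chain} is a sequence $Z^0\preceq\dots\preceq Z^J$ with $Z^0$ constant. A list of $J$ functions is \emph{available} for $Y$ if it is a uniform limit of lists $(\Phi_{Y,Z^j})_{1\le j\le J}$ coming from chains whose last term is complete for $Y$.
\end{definition}

If $Z$ is complete, then $\Phi_{Y,Z}$ is affine, and its slope is $H_\pi$ times the density of free times.

\begin{lemma}\label{lem:splice}
Fix jointly stationary processes $Q^1,\dots,Q^l$. Let $L$ be a process on $\{1,\dots,l\}$ independent of them, and put $Q^L_i=Q^{L_i}_i$. As $\PP(L_0\ne L_1)\to0$, we have $h(L)\to0$ and $h(L,Q^L)-\sum_j\PP(L_0=j)h(Q^j)\to0$.
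\end{lemma}

\begin{proof}
Clearly $h(L)\le H(L_1\mid L_0)\to0$. The process $Q=(Q^1,\dots,Q^l)$, like any process, satisfies
\begin{equation}\label{eq:past}
I(Q_{n^*};Q_{(-\infty,0)})=H(Q_{n^*})-nh(Q)=o(n).
\end{equation}
Hence $h(Q^L\mid L)=\frac1nH(Q^L_{n^*}\mid L)+o(1)$ as $n\to\infty$, uniformly in $L$. For fixed $n$, the process $L$ is constant on $n^*$ with probability tending to $1$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $(Z^j)_{0\le j\le J}$ be a chain and $W$ a process such that $(Z^J,W)$ is complete for $Y$. Put $G_{j,0}=\Phi_{Y,Z^j}$ and $G_{j,1}=\Phi_{Y,(Z^j,W)}$. Let $u\in[0,1]$ be random. Let $(j_t,e_t)$ be a random sequence, indexed by a finite ordered set, which is nondecreasing in both coordinates and ends at $(J,1)$. Then the list of functions
\[
p\longmapsto\EE\big[H_2(u)+G_{j_t,e_t}(p+u(1-p))\big]
\]
is available for $Y$.
\end{lemma}

\begin{proof}
By continuity we may assume that $u$ takes finitely many values. Resample the label $(u,(j_t,e_t)_t)$ at rare, fresh random times. At time $i$ let the $t$th process record the current label, the symbol $Z^{j_t}_i$, the symbol $W_i$ if $e_t=1$, a fresh coin with success probability $u$, and the symbol $Y_i$ if the coin succeeds. These processes increase with $t$. The last is complete, since it arises from $(Z^J,W)$ by disclosing $Y$ at independently chosen times. If the label were constant, the profile would be the expression in brackets. Now apply Lemma \ref{lem:splice} to these processes joined with $(\xi,\xi Y)$. The convergence is uniform in $p$ by equicontinuity.
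\end{proof}

\subsection{Overwriting with check symbols}
Let $Y_0$ have law $\pi$, let $Z^0\preceq\dots\preceq Z^J$ be a chain with $Z^J$ complete for $Y$, and put $G_j=\Phi_{Y,Z^j}$. Given \emph{thresholds} $0<\tau_1<\dots<\tau_J<1$ and a number $r_*\ge0$, define
\begin{equation}\label{eq:rates}
r_j=\frac{G_j(\tau_j)-G_{j-1}(\tau_j)}{\tau_j},\qquad R_j=r_*+\sum_{i>j}r_i,\qquad
\bar G_j(p)=\min_{i\ge j}\,(G_i(p)+pR_i),
\end{equation}
and $\rho=H_\pi/(H_\pi+R_0)$. By \eqref{eq:mono}, the difference $(G_j+pR_j)-(G_{j-1}+pR_{j-1})$ is nonincreasing, and it vanishes at $\tau_j$. So, with $\tau_0=0$ and $\tau_{J+1}=1$,
\begin{equation}\label{eq:min}
\bar G_j=G_j+pR_j\ \text{ on }[0,\tau_{j+1}],\qquad \bar G_0=\bar G_j\ \text{ on }[\tau_j,1].
\end{equation}

\begin{lemma}\label{lem:code}
Given $\delta>0$ and $K,M\in\mathbb N$, there are a process $Y'$ with marginal $\pi$, a chain $(Z'^j)_{0\le j\le J}$, and a process $W$ such that $(Z'^J,W)$ is complete for $Y'$ and the following hold.
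\begin{enumerate}[\normalfont(1)]
\item $|\Phi_{Y',Z'^j}-\rho\bar G_j|\le\delta$ for all $j$.
\item $|\Phi_{Y',(Z'^j,W)}-\Phi_{Y',Z'^j}-(1-\rho)\eta|\le\delta$ for all $j$.
\item $\Delta_{Y'}(p)\le\Delta_Y(p)+\delta p^M$ for $0\le p\le\tau_1$.
\item $\PP(Y'_{[-K,K]}\ne Y_{[-K,K]})\le1-\rho+\delta$.
\item Some function of finitely many $Y'_i$ equals $\omega_0$ with probability at least $\rho-\delta$.
\end{enumerate}
If $r_*=0$ and $Z^J$ has no free symbols, then $(Z'^J,W)$ has none.
\end{lemma}

\begin{proof}
Adjoining to $Z^J$ a fresh i.i.d.\ process of tiny entropy changes the data as little as we like, so assume that $r_J>0$. We choose first a small $\kappa>0$ and then a large $n$. The notation $o(\cdot)$ refers to $n\to\infty$, and constants $C$ depend on neither $\kappa$ nor $n$.

\emph{Construction.} For a length $\ell$, put $d=\lceil\kappa\ell\rceil$. Consider the polytope of probability measures on $\mathcal A^\ell$ whose marginal on every set of $d$ coordinates is $\pi^d$. It is cut out of the nonnegative orthant by $\binom\ell dk^d$ linear equations. So for large $\ell$ each vertex is supported on at most $\binom\ell dk^d\le e^{\zeta\ell}$ words, where $\zeta=\zeta(\kappa)\to0$ as $\kappa\to0$. The polytope contains $\pi^\ell$, so there is a random vertex with mean $\pi^\ell$. Call it a \emph{random codeword} of length $\ell$.

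Let $\ell_j=\lfloor r_jn/H_\pi\rfloor$, $\ell_*=\lfloor r_*n/H_\pi\rfloor$, $L=\lfloor\sqrt n\rfloor$, and $N=n+\sum_j\ell_j+\ell_*+2L$. Then $n/N\to\rho$. The \emph{codebook} consists of independent random codewords: $Q^j_z$, of length $\ell_j$, for each $j\ge1$ and each $n$-word $z$ of $Z^j$; and $Q_x$, of length $L$, for each $x\in\mathcal A^L$. We will fix one realization of it.

Take a fresh Rokhlin tower of height $N$ and measure at least $1-1/n$. Its level process $\vartheta$ marks disjoint blocks of $N$ consecutive times, and $h(\vartheta)=o(1)$. In each block keep the first $n$ symbols $y$ of $Y$, and let $z^j$ be the word of $Z^j$ at those times. Overwrite the rest of the block with words
\[
v_1,\dots,v_J,\ v_*,\ x,\ \hat x
\]
drawn in turn, using fresh randomness, from $Q^1_{z^1},\dots,Q^J_{z^J}$, $\pi^{\ell_*}$, $\pi^L$, $Q_x$. Symbols outside the blocks are kept. This defines $Y'$, which has marginal $\pi$.

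For $j\ge1$ let $Z'^j$ record $\vartheta$, and also $Z^j$ at the kept times. In addition, let $Z'^J$ record all the new words except $v_*$. Let $W$ equal $\omega$ at the overwritten times and be blank elsewhere. Declare free the kept times that were free and the times of $v_*$. The new words depend on the old processes only through $Z^J$, so $(Z'^J,W)$ is complete. Property (4) and the last assertion are clear.

\emph{Proof of \textup{(2)}.} The difference of the two profiles lies between $h(W\mid Y',Z'^J)$ and $h(W)$. Let $Q'$ record $\vartheta$ and the values of $(Y,Z^J)$ at the kept times. Given $Q'$, the new words are independent of $W$, so $h(W\mid Y',Z'^J)\ge h(W,Q')-h(Q')$. By Lemma \ref{lem:splice}, both this and $h(W)$ tend to $(1-\rho)\eta$.

\emph{Proof of \textup{(1)}.} For a fixed codebook, let $nB_j(p)$ be the $\EE_p$-average of the joint entropy of $z^j$ and the sampled symbols of one block. Given $\vartheta$, a block shares information $o(n)$ with everything before it, by \eqref{eq:past} for $(Y,Z^J)$. Hence $\Phi_{Y',Z'^j}=\rho B_j+o(1)$ for $j<J$, uniformly in $p$ and in the codebook. For $j=J$ the recorded words add an error of at most $C\zeta$.

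Given $z^i$, the words $v_1,\dots,v_i$ have entropy at most $C\zeta n$. So for every codebook
\begin{equation}\label{eq:upper}
B_j\le\bar G_j+C\zeta+o(1),\qquad B_0\le G_0+pR_0+o(1).
\end{equation}
For a lower bound, let $P$ denote probabilities of words under $(Y,Z^J)$, and let a subscript $S$ denote restriction to the sampled times. The probability of the observed values of $z^j,y_S,(v_1)_S,\dots,(v_J)_S$, given $S$ and the codebook, is
\[
\Pi=\sum_{\tilde z^J:\ \tilde z^j=z^j}P(\tilde z^J,y_S)\prod_{l=1}^JQ^l_{\tilde z^l}\big((v_l)_S\big).
\]
Condition on $S$, $y$, $z^J$, and the $v_l$. The codewords $Q^l_{\tilde z^l}$ with $\tilde z^l\ne z^l$ are still independent, with means $\pi^{\ell_l}$. Group the terms by the largest $i$ for which $\tilde z^i=z^i$, and bound the factors with $l\le i$ by $1$. The conditional expectation of the $i$th group is then at most
\[
\Pi_i=P(z^i,y_S)\prod_{l>i}\pi^{\ell_l}\big((v_l)_S\big).
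\]
Averaged over the codebook, $v_l$ has law $\pi^{\ell_l}$. The law of large numbers and the Shannon--McMillan--Breiman theorem for $(\xi,\xi Y,Z^i)$ therefore give
\begin{equation}\label{eq:smb}
-\frac1n\log\Pi_i\longrightarrow G_i(p)+p(R_i-r_*)\quad\text{in }L^1.
\end{equation}
By Jensen's inequality, $\EE(-\log\Pi)\ge\EE(-\log\sum_{i\ge j}\Pi_i)$. The independent word $v_*$ adds entropy $p\ell_*H_\pi$. Thus the average of $B_j(p)$ over codebooks is at least $\bar G_j(p)-o(1)$.

The $B_j$ are uniformly Lipschitz, so we may combine this with \eqref{eq:upper} using Markov's inequality at finitely many $p$. If $\kappa$ is small and $n$ is large, (1) holds for a set of codebooks of probability at least $1/2$. Moreover, by \eqref{eq:min} and the second inequality in \eqref{eq:upper}, for fixed $\kappa$
\begin{equation}\label{eq:mid}
\sup_{p\le\tau_1}|\Delta_{Y'}(p)-\rho\Delta_Y(p)|\longrightarrow0\quad\text{in probability}.
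\end{equation}

\emph{Proof of \textup{(3)}.} For $\kappa/(2e)\le p\le\tau_1$, this follows from \eqref{eq:mid} with probability tending to $1$. Let $p<\kappa/(2e)$. Conditioning on $\vartheta$ only lowers entropy. The deficit $|S|H_\pi-H(Y_S)$ increases with $S$, so the kept symbols contribute at most $\Delta_Y(p)$ to $\Delta_{Y'}(p)$. Consider a new word of length $\ell>0$, conditioned on the old processes and the words drawn earlier. It has no deficit unless at least $d=\lceil\kappa\ell\rceil$ of its symbols are sampled. Its mean deficit is therefore at most
\[
\ell H_\pi\binom\ell dp^d\le\ell H_\pi(ep/\kappa)^d\le\ell H_\pi(ep/\kappa)^M2^{M-d}.
\]
Since $d\ge\kappa L\to\infty$, this is at most $\ell\delta p^M$ for large $n$.

\emph{Proof of \textup{(5)}.} Probabilities here are averaged over the codebook. Say that a time \emph{rings} if the two consecutive $L$-words $x',x''$ of $Y'$ starting there satisfy $Q_{x'}(x'')\ge n^2\pi^L(x'')$. The starting time of $x$ fails to ring with probability at most $n^2e^{\zeta L}(\max\pi)^L$, which is $o(1)$ for small $\kappa$. Now take an earlier time in the same block. The equation $x'=x$ determines $x$ from the symbols preceding $x$, so it holds with probability at most $(\max\pi)^L$. If $x'\ne x$, then $Q_{x'}$ has its original law given the block, and the time rings with probability at most $n^{-2}$. So with probability $1-o(1)$ the first ringing time in a block is the start of $x$. This locates the block from any of its kept times.

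To recover $z^J$, take $p=1$ and $j=0$ above and choose the largest term of $\Pi$. With probability $1-o(1)$, the true term is at least $\exp(-n(G_J(1)+C\zeta))$, by \eqref{eq:smb} and the bound on supports. By \eqref{eq:mono}, $G_l(1)-G_{l-1}(1)\le\tau_lr_l$, so
\[
G_i(1)+R_i-r_*\ge G_J(1)+(1-\tau_J)r_J\qquad(i<J).
\]
By \eqref{eq:smb} and Markov's inequality, the sum of the other terms is therefore smaller than the true term with probability $1-o(1)$, if $\kappa$ is small. Since $\omega\preceq Z^J$, property (5) holds for a set of codebooks of probability $1-o(1)$. Some codebook thus has all five properties.
\end{proof}

\subsection{Reaching the profile exactly}
For a concave Lipschitz function $g$ on $[0,1]$, let $E_g(p)=g(p)-pg'(p)$. This function is unchanged when a multiple of $p$ is added to $g$. It satisfies $dE_g=-p\,g''$ and
\begin{equation}\label{eq:int}
\frac{g(p)}p=g'(1)+E_g(1)+\int_p^1\frac{E_g(t)}{t^2}\,dt.
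\end{equation}
If $f$ is admissible and not linear, then $E_f(1)>0$.

\begin{proposition}\label{prop:build}
Let $f$ be admissible and not linear, with $f'(0)=H_\pi$, and suppose that $\eta\le E_f(1)/8$. Then there is a process $Y$ on $\mathcal A$, a factor of the product of $\omega$ and a Bernoulli shift, such that $\Phi_Y=f$ and $\omega$ is measurable with respect to $Y$.
\end{proposition}

\begin{proof}
\emph{Parameters.} Let $\nu=-f''$ and $p_0=\sup\supp\nu$. There is a $1$-Lipschitz function $w:[0,1]\to[0,1]$ with $w\,dp\le\nu$ on $(0,p_0)$ which is positive on $(0,p_0)$, exceeds a power of $p$ near $0$, and is positive at $p_0$ if $p_0$ is an atom of $\nu$. Indeed, if $p_0$ is an atom, Definition \ref{def:adm} lets us take a monomial. Otherwise take $\sum_ic_ip^{m_i}\max\{p_i-p,0\}$, with $p_i\uparrow p_0$ and small $c_i>0$.

Put $\eps_n=2^{-n}$, $a_n=p_0\eps_n$, and $d_n=p_0\eps_n^2$. Choose an integer $m$ and a nondecreasing sequence $q_n\le p_0$, with $E_f(q_n)\to E_f(1)$, such that for all large $n$
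\begin{equation}\label{eq:w}
q_n\in d_{n-1}\ZZ,\qquad q_n\le1-\eps_n,\qquad w\ge\eps_n^m\ \text{ on }[a_n/2,\,q_n+\eps_n].
\end{equation}
If $p_0$ is an atom take $q_n=p_0$, and otherwise let $q_n$ increase slowly to $p_0$. Set $M=3m+21$ and $\Gamma_n=d_n\ZZ\cap[a_n,q_n]$. We begin at a large index $n_0$. Constants in $O(\cdot)$ depend on neither $n$ nor $n_0$.

A \emph{state of order $n$} consists of a process $Y$ with marginal $\pi$, a number $\Lambda\in(0,2]$, and functions $(g_t)_{t\in\Gamma_n}$. With
\[
\theta=1-\eps_n+\frac\Lambda4,\qquad E_n(t)=\theta\int_{(a_n,q_n]\cap(0,t]}s\,d\nu(s),
\]
it is required to satisfy the following conditions.
\begin{enumerate}[(a)]
\item The list $(g_t/\Lambda)$ is available for $Y$.
\item On $[t-d_n,t+2d_n]$, the function $g_t$ is $C^2$ and $-g_t''\le\theta w$.
\item $|E_{g_t}(t)-E_n(t)|\le\eps_n^{m+5}$.
\item The slope of the affine function $g_{q_n}$ is at most $\theta f'(1)$.
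\item $\Delta_Y(p)\le(1-\eps_n)p^M$ on $[0,2a_n]$.
\end{enumerate}

For $n=n_0$, let $Y$ be a fresh i.i.d.\ process and take $\Lambda$ so small that $\Lambda H_\pi\le\eps_n^{m+5}$ and $\Lambda\eta\le E_n(q_n)$. Join $\omega$ with a fresh i.i.d.\ process to obtain $W$ with $\Lambda h(W)=E_n(q_n)$. Let $g_t$ be the constant $\Lambda H_\pi+E_n(t)$. Lemma \ref{lem:mix}, with $Z^1=Y$, $j_t=J=1$, and $u=0$, gives (a). The other conditions are immediate.

Now suppose that a state of order $n$ is given. We drop the index $n$ from $\eps,a,d,q$ and use primes for order $n+1$.

\smallskip
\emph{Step 1: overwriting.} Put $g_{a-d}=\Lambda\Phi_Y$. Give the level $t\in\Gamma_n$ the threshold $t+d$, and let $r_*=\theta f'(1)-g_q'(1)\ge0$. Apply the formulas \eqref{eq:rates} to $g_{a-d},g_a,\dots,g_q$ to get numbers $R_t$ and functions $\bar g_t$. Put
\[
V=\bar g_{a-d},\qquad\Lambda'=\Lambda+R_{a-d}/H_\pi.
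\]
Apply Lemma \ref{lem:code}, with extra rate $r_*/\Lambda$, to chains approximating $(g_t/\Lambda)$. As the approximation improves and $\delta\to0$, we have $\rho\to\Lambda/\Lambda'$, and the resulting processes satisfy
\begin{equation}\label{eq:conv}
\Lambda'\Phi_{Y',Z'^t}\to\bar g_t,\qquad\Lambda'\Phi_{Y',(Z'^t,W)}\to\bar g_t+(\Lambda'-\Lambda)\eta
\end{equation}
uniformly, for $a-d\le t\le q$. For $t\in d\ZZ$ outside this range, define $\bar g_t$ and $Z'^t$ by their values at the nearer end. We work with the limits in \eqref{eq:conv} and fix the processes in Step 5.

By \eqref{eq:min},
\begin{equation}\label{eq:bottom}
V(p)=\Lambda'H_\pi p-\Lambda\Delta_Y(p)\quad\text{on }[0,a+d].
\end{equation}
Also $V=g_t+pR_t$ on $[t+d,t+2d]$ for $t\in\Gamma_n$, and on all of $[q+d,1]$ for $t=q$. So $V'(1)=\theta f'(1)$, and (b) and (c) give
\begin{equation}\label{eq:EV}
E_n(p-2d)-O(d)\le E_V(p)\le E_n(p)+O(d)\qquad(a+d\le p\le1).
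\end{equation}
Since $E_n\le\theta E_f$, formula \eqref{eq:int} yields $V(p)/p\le\theta f(p)/p+O(d/a)$ on this interval. Taking $p=a+d$ and using (e) and \eqref{eq:bottom}, we get $\Lambda'\le\theta+O(\eps)$. As $\theta\le3/2$, this shows that $\Lambda'\le2$. The new value of $\theta$ satisfies
\begin{equation}\label{eq:theta}
\theta'-\theta=\frac\eps2+\frac{\Lambda'-\Lambda}4.
\end{equation}

\smallskip
\emph{Step 2: smoothing.} Let $\chi$ be a smooth probability density supported in $(0,1)$, the same for all $n$. Put $U=\eps^{m+7}$, let $u$ have density $U^{-1}\chi(u/U)$, and define
\[
\mathcal Pg(p)=\EE\big[H_2(u)+g(p+u(1-p))\big]=\EE H_2(u)+\int g(s)\,\chi\Big(\frac{s-p}{U(1-p)}\Big)\frac{ds}{U(1-p)}.
\]
The second expression shows that $\mathcal P$ is continuous from $C[0,1]$ to $C^2[0,c]$ for each $c<1$. Note that $\EE H_2(u)=O(\eps^{m+6})$. We claim that for $t\in d\ZZ\cap[a',q']$
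\begin{equation}\label{eq:smooth}
-(\mathcal P\bar g_t)''\le\theta w+O(U)\ \text{ on }[t-d,t+\tfrac32d],\qquad
E_{\mathcal P\bar g_t}(t)=E_n(t)+O(\eps^{m+5}).
\end{equation}

If $a\le t\le q$, then on $[t-d,t+2d]$ we have $\bar g_t=g_t+pR_t$, with first and second derivatives $O(1)$. We differentiate under the expectation and use (b), (c), and the Lipschitz property of $w$. If $t>q$, then $\bar g_t=\bar g_q$ is affine and $E_n(t)=E_n(q)$, so (c) suffices. If $t<a$, then $E_n(t)=0$. By (e) and \eqref{eq:bottom}, $\bar g_t=V$ differs from a linear function by $O(\eps^M)=O(U^3)$ on $[0,t+2d]$. Differentiating the kernel shows that this difference contributes $O(U)$ to the $C^2$ norm. This proves \eqref{eq:smooth}, and the last case also gives
\[
\beta:=E_{\mathcal P\bar g_{a'}}(a')=O(\eps^{m+6}).
\]
By \eqref{eq:w} and \eqref{eq:theta}, $(\theta'-\theta)w\ge(\eps/2)^{m+1}$ on the intervals in \eqref{eq:smooth}. Hence
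\begin{equation}\label{eq:strict}
-(\mathcal P\bar g_t)''<\theta'w\quad\text{on }[t-d,t+\tfrac32d].
\end{equation}

\smallskip
\emph{Step 3: adding entropy.} For $t\in d\ZZ\cap[a',q']$ put
\[
b(t)=E_{n+1}(t)+\beta-E_{\mathcal P\bar g_t}(t),\qquad\gamma_t=\mathcal P\bar g_t+b(t).
\]
Then $b(a')=0$ and
\begin{equation}\label{eq:match}
E_{\gamma_t}(t)=E_{n+1}(t)+\beta.
\end{equation}
Across a cell $(t-d,t]\subset(a',q']$, the function $E_{n+1}-E_n$ increases by at least
\[
(\theta'-\theta)\big(E_f(t)-E_f(t-d)\big)\ge a'd\,(\eps/2)^{m+1}.
\]
The right side is a constant times $\eps^{m+4}$, so it dominates the error in \eqref{eq:smooth}. Thus $b$ increases across the cell by at least $3/4$ of the left side. Since $n_0$ is large, summing over the cells gives
\[
b(q')\ge\tfrac12(\theta'-\theta)E_f(1)\ge(\Lambda'-\Lambda)\eta.
\]
We may therefore join a fresh i.i.d.\ process to $W$ so that the second limit in \eqref{eq:conv} becomes $\bar g_t+b(q')$.

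\smallskip
\emph{Step 4: refining the grid.} On a cell $[t-d,t]$ consider
\[
\psi(s,p)=(1-s)E_{\gamma_{t-d}}(p)+sE_{\gamma_t}(p)-E_{n+1}(p)-\beta,\qquad0\le s\le1.
\]
It is continuous in $s$, and $\psi(0,t-d)=\psi(1,t)=0$. It is nonincreasing in $p$, by \eqref{eq:strict} and because $w\,dp\le\nu$. So if $\psi(s,p)=0$ and $p<p'\le t$, then $\psi(s,p')\le0\le\psi(1,p')$, and $\psi(s',p')=0$ for some $s'\in[s,1]$. Going through the points $t'\in\Gamma_{n+1}$ of the cell in order, we obtain nondecreasing numbers $s(t')$, starting at $0$ and ending at $1$, with $\psi(s(t'),t')=0$. Put
\[
\gamma_{t'}=(1-s(t'))\gamma_{t-d}+s(t')\gamma_t.
\]
Now \eqref{eq:match} holds on all of $\Gamma_{n+1}$. Since $d'=d/4$, we have $[t'-d',t'+2d']\subset[t-d,t+d/2]$ when $t-d<t'\le t$. By \eqref{eq:strict}, $-\gamma_{t'}''<\theta'w$ on $[t'-d',t'+2d']$ for every $t'\in\Gamma_{n+1}$.

\smallskip
\emph{Step 5: the new state.} Let $\sigma_1,\sigma_2$ be uniform on $(0,1)$, independent of each other and of $u$. For $t'$ in the cell $[t-d,t]$, let $j_{t'}=t$ if $\sigma_1\le s(t')$, and $j_{t'}=t-d$ otherwise. Let $e_{t'}=1$ if $\sigma_2b(q')\le b(j_{t'})$, and $e_{t'}=0$ otherwise. Apply Lemma \ref{lem:mix} to $Y'$, $(Z'^t)$, $W$, and these random variables. The new functions are $\Lambda'$ times the resulting list, so (a) holds.

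As we pass to the limit in \eqref{eq:conv}, the new functions converge to the $\gamma_{t'}$ in $C^2[0,c]$ for each $c<1$. The curvature inequalities are strict and $|\beta|<(\eps')^{m+5}$, so (b) and (c) eventually hold. Part (3) of Lemma \ref{lem:code} gives (e), because $2a'\le a+d\le2a$. The slope of the last function tends to a limit at most $\theta f'(1)$, which gives (d) if $f'(1)>0$. If $f'(1)=0$, then $r_*=0$ and $g_q$ is constant. In that case we join $Y$ to the last term of each approximating chain in Step 1, which does not alter the limit. There are then no free symbols at any point of the construction, and (d) holds again.

\smallskip
\emph{Passage to the limit.} We obtain states $(Y^{(n)},\Lambda_n)$, numbers $\theta_n$, and functions $V_n$. The $\Lambda_n$ increase to a finite limit $\Lambda_\infty$, so the $\theta_n$ have a limit $\theta_\infty\ge1$, and the numbers $\delta_n=1-\Lambda_n/\Lambda_{n+1}+\eps_n$ are summable. At step $n$ take $K$ large enough to contain the windows of all the functions supplied by Lemma \ref{lem:code}(5) at earlier steps. Take the approximation so good that $|\Lambda_{n+1}\Phi_{Y^{(n+1)}}-V_n|\le\eps_n$ and the failure probabilities in (4) and (5) are at most $\delta_n$.

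By the Borel--Cantelli lemma, $Y^{(n)}$ converges coordinatewise to a process $Y$. The function supplied at step $n$, applied to $Y$, fails to equal $\omega_0$ with probability at most $\sum_{i\ge n}\delta_i$. Hence $Y$ determines $\omega$.

Since $f'(0)<\infty$, formula \eqref{eq:int} shows that $E_f(t)/t^2$ is integrable. Also $0\le E_n(t-2d_n)/\theta_n\le E_f(t)$, and the middle term tends to $E_f(t)$ almost everywhere and at $t=1$. So \eqref{eq:int}, \eqref{eq:EV}, and dominated convergence give
\[
\sup_{a_n+d_n\le p\le1}\frac{|V_n(p)-\theta_nf(p)|}p\longrightarrow0.
\]
At $p=a_n+d_n$, this together with \eqref{eq:bottom} and (e) shows that $\Lambda_\infty H_\pi=\theta_\infty f'(0)$, that is, $\Lambda_\infty=\theta_\infty$. For fixed $p>0$, it shows together with \eqref{eq:cont} that $\Lambda_\infty\Phi_Y(p)=\theta_\infty f(p)$. Thus $\Phi_Y=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
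Condition (i) is necessary by Proposition \ref{prop:nec} and \eqref{eq:der}.

Suppose that $f$ satisfies (i) and is not linear. Choose $\pi$ with $H_\pi=f'(0)$. By Austin's theorem the system is a product $\Omega\times B$, with $B$ Bernoulli and $h(\Omega)\le E_f(1)/8$. Let $\omega$ be a finite generator of $\Omega$ and take $Y$ from Proposition \ref{prop:build}. By Thouvenot's theorem, $Y$ generates a system $\Omega\times B'$ with $B'$ Bernoulli. Its entropy is $f(1)=h$, so $B'$ and $B$ have equal entropy and are isomorphic by Ornstein's theorem. The isomorphism carries $Y_0$ to the required generator.

It remains to treat $f(p)=hp$. Suppose that a generator $Y$ has this profile. By the chain rule, for every $n$,
\[
hp=\Phi_Y(p)=p\,\EE_pH(Y_0\mid Y_{S\cap(-\infty,0)})\ge p(1-p)^nH(Y_0\mid Y_{(-\infty,-n)}).
\]
Divide by $p$, let $p\to0$, and then let $n\to\infty$. This gives $h\ge H(Y_0\mid\mathscr P)$, where the remote past $\mathscr P$ is the Pinsker algebra. As $\mathscr P$ has zero entropy, $H(Y_{n^*}\mid\mathscr P)\ge nh$. So the $Y_i$ are conditionally independent given $\mathscr P$, and they can be produced from $\mathscr P$ and independent uniform variables. By Thouvenot's theorem the system is the product of its Pinsker factor and a Bernoulli shift.

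Conversely, let the system be $\Omega\times B$ with $h(\Omega)=0$, and let $\omega$ be a generator of $\Omega$ with values in $\{0,1\}$. Since $0<h<\log k$, there are distinct laws $\pi_0,\pi_1$ on $\mathcal A$ of entropy $h$. Given $\omega$, draw the $Y_i$ independently with laws $\pi_{\omega_i}$. As $h(\omega)=0$, we have $\Phi_Y(p)=hp$. In particular,
\[
H(Y_0\mid Y_{(-\infty,0)})=h=H(Y_0\mid Y_{(-\infty,0)},\omega).
\]
So the conditional law of $Y_0$ given its past is $\pi_{\omega_0}$, and $Y$ determines $\omega$. The theorems of Thouvenot and Ornstein finish the proof as before.
\end{proof}

\section{The values of intricacy and average sample complexity}

Fix the weights, and recall that $A_k(t)=\int\min\{t,p\log k\}\,d\lambda(p)$. For a generator we have $\Int_\mu=2\Asc_\mu-h$, so the next theorem also gives the range of intricacy.

\begin{theorem}\label{thm:range}
Let $(X,\mathscr B,\mu,T)$ be ergodic with entropy $h$, where $0<h<\log k$. As $\alpha$ runs over the generators with at most $k$ cells, the values of $\Asc_\mu(X,\alpha,T)$ form an interval with endpoints $h/2$ and $A_k(h)$.
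\begin{enumerate}[\normalfont(1)]
\item The value $h/2$ is attained if and only if the system is the product of a Bernoulli shift and a system of zero entropy.
\item The value $A_k(h)$ is attained if and only if $\supp\lambda$ does not meet $(0,h/\log k]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the set of nondecreasing concave functions with $f(0)=0$, $f(1)=h$, and $f'(0)\le\log k$. Its least and greatest elements are $hp$ and $\min\{h,p\log k\}$, whose integrals are $h/2$ and $A_k(h)$. The nonlinear admissible elements of $\mathcal C$ form a convex set. They are dense in $\mathcal C$, since we can mix any element with a little of $hp+cp(1-p)$, which lies in $\mathcal C$ for small $c>0$. The first assertion now follows from Theorem \ref{thm:main}. So does (1), because a nonlinear $f\in\mathcal C$ exceeds $hp$ throughout $(0,1)$.

If a profile $f$ attains $A_k(h)$, then $f(p)=\min\{h,p\log k\}$ on $\supp\lambda$. If the support meets $(0,h/\log k]$, then $f$ is linear with slope $\log k$ near $0$. By admissibility $f$ is linear on $[0,1]$, contrary to $h<\log k$. If the support does not meet that interval, it misses $(0,q)$ for some $q\in(h/\log k,1)$. For small $c>0$, the function equal to $hp/q+cp(q-p)$ on $[0,q]$ and to $h$ on $[q,1]$ is then a nonlinear admissible element of $\mathcal C$. Its integral is $h=A_k(h)$.
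\end{proof}

\begin{example}
For the uniform weights, $A_k(h)=\min\{h,\frac12\log k\}$. There is a $k$-set generator with $\Asc_\mu=\Int_\mu=h$ exactly when $k>e^{2h}$. (Sufficiency here also follows from \cite{Kieffer}.) For the neural complexity weights, $A_k(h)=h-h^2/(2\log k)$. The supremum of intricacy over $k$-set generators is then $h-h^2/\log k$, and it is never attained.
\end{example}

Petersen and Wilson define $\Asc_\mu^{\mathrm{Rok}}(X,T)$ as the infimum of $\Asc_\mu(X,\alpha,T)$ over countable generators.

\begin{corollary}
For every ergodic system of finite entropy $h$, $\Asc_\mu^{\mathrm{Rok}}(X,T)=h/2$.
\end{corollary}

\begin{proof}
Every countable generator satisfies $H_\mu(\alpha_S)+H_\mu(\alpha_{n^*\setminus S})\ge H_\mu(\alpha_{n^*})\ge nh$. By the symmetry of the weights, the infimum is at least $h/2$. Theorem \ref{thm:range} gives equality when $h>0$, and any finite generator does so when $h=0$.
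\end{proof}

Finally we drop the requirement that the partition generate, and we treat open covers as well.

\begin{theorem}\label{thm:sup}
Let $T$ be a continuous map of a compact metric space $X$, let $h=\htop(X,T)\in[0,\infty]$, and let $k\ge2$. Put $h_k=\min\{h,\frac12\log k\}$. Then, over open covers with at most $k$ elements,
\[
\sup_{|\mathscr U|\le k}\Asc(X,\mathscr U,T)=A_k(h),\qquad\sup_{|\mathscr U|\le k}\Int(X,\mathscr U,T)=2A_k(h_k)-h_k.
\]
The same formulas hold for the partitions with at most $k$ cells of an ergodic measure-preserving system of entropy $h$.
\end{theorem}

\begin{proof}
We have $\log N(\mathscr U_S)\le\min\{|S|\log k,\log N(\mathscr U_{n^*})\}$. So a cover of entropy $t\le h$ has $\Asc\le A_k(t)$ and $\Int\le2A_k(t)-t$, and likewise for a partition. The concave function $2A_k(t)-t$ has right derivative $2\lambda(t/\log k,1]-1$. By the symmetry of $\lambda$ it is largest at $\frac12\log k$, as observed in \cite{BZ2}. This proves the upper bounds.

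For the lower bounds, fix $0<t<\min\{h,\log k\}$. It suffices to find partitions, or covers, with entropy at most $t+o(1)$ and $\Asc\ge A_k(t)-o(1)$. In the measure-preserving case, apply Theorem \ref{thm:range} to a factor of entropy $t$, which exists by Sinai's theorem.

In the topological case, the variational principle gives an ergodic measure $\mu$ of entropy greater than $t$. Given $0<\eps<1/2$, there is a Borel partition $\alpha=\{C_1,\dots,C_k\}$ of $X$ with
\[
h_\mu(X,\alpha,T)<t+\eps,\qquad\Asc_\mu(X,\alpha,T)>A_k(t)-\eps.
\]
Indeed, there is one in the natural extension, and by \eqref{eq:cont} we may approximate it by a time shift of a partition of $X$. By the Shannon--McMillan--Breiman theorem and regularity, for every large $n$ there is a compact set $F$, with $\mu(F)>1-\eps$, which meets at most $e^{n(t+2\eps)}$ cells of $\alpha_{n^*}$ and meets each in a compact set. The sets $U_i=C_i\cup(X\setminus F)$ then form an open cover $\mathscr U$.

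A member of $\mathscr U_S$ containing $x$ determines the cell of $T^ix$ for each $i\in S$ with $T^ix\in F$. Hence
\[
H_\mu(\alpha_S)\le\log N(\mathscr U_S)+|S|\big(H_2(\eps)+\eps\log k\big),
\]
which gives the required lower bound on $\Asc(X,\mathscr U,T)$. To bound the entropy of $\mathscr U$, follow an orbit forward. At a point of $F$, write down its $\alpha$-name of length $n$ and advance $n$ steps. At any other point, write $1$ and advance one step. The result is a $\mathscr U$-name of the orbit. Counting the positions and choices of the $n$-words gives $\htop(X,\mathscr U,T)\le t+2\eps+H_2(1/n)$.
\end{proof}

\section{Questions}

\subsection{Profiles of open covers}
Theorem \ref{thm:sup} determines only the suprema in the topological setting. The function $S\mapsto\log N(\mathscr U_S)$ need not be submodular, so the proof of Proposition \ref{prop:nec} does not apply to it. Which functions are sample profiles of open covers, and which occur in a given shift of finite type?

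\subsection{Other groups}
The definitions make sense for actions of countable amenable groups \cite{LT}. Does Theorem \ref{thm:main} hold for every free ergodic action of such a group?

\end{document}
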